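\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amsthm,amssymb,microtype,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tk}{\tilde\kappa}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
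\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Reverse Faber--Krahn Inequality at High Flux\\
for the Magnetic Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournais and Helffer conjectured that the disk maximizes the lowest Neumann
eigenvalue of the Laplacian with constant magnetic field, among simply connected
planar domains of given area. We prove the conjecture for all Lipschitz domains
at high flux. The flux threshold depends only on the Lipschitz character, and
above it equality holds only for the disk.

We also show that the curvature term in the strong-field asymptotics gives an
upper bound without any smoothness assumption. In particular, if the eigenvalue
stays within $O(\sqrt b)$ of the half-plane value along a sequence of fields
$b\to+\infty$, then the curvature of the boundary is a measure bounded from
above.

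The trial states for rough boundaries are solutions of a Riemann--Hilbert
problem. Their existence follows from an index count, and their energy is given
by an exact identity.
\end{abstract}

\tableofcontents

\section{Introduction}

The field at which superconductivity nucleates in a long cylindrical sample is
governed by the lowest eigenvalue $\lambda_1(U,b)$ of the magnetic Neumann
Laplacian on its cross-section $U$, see~\cite{FH-b}. When the field $b$ is strong
and $U$ is smooth, Helffer and Morame~\cite{HM} proved that
\begin{equation}\label{eq:HM}
 \lambda_1(U,b)=\Theta_0b-C_1\kappa_{\max}\sqrt b+o(\sqrt b),
\end{equation}
where $\Theta_0\approx0.59$, $C_1\approx0.254$ and $\kappa_{\max}$ is the maximal
curvature. The disk is exceptional. Its ground states occupy the whole boundary,
and the next term oscillates with the flux~\cite{FH}. Giacomelli, Kachmar and
Sundqvist~\cite{GKS} recently showed how this competition between curvature and
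flux decides the high-flux behavior for piecewise constant fields.

In this work we study the extremal property that is expected of the disk. Let
$U^*$ be a disk with $|U^*|=|U|$. Fournais and Helffer~\cite{FH-ineq} conjectured
that
\begin{equation}\label{eq:FH}
 \lambda_1(U,b)\le\lambda_1(U^*,b)
\end{equation}
for every simply connected $U$ and every $b>0$. For Dirichlet conditions the
opposite inequality is a theorem of Erd\H os~\cite{E}. After scaling, the only
parameter in~\eqref{eq:FH} besides the shape is the flux $\Phi=b|U|/2\pi$.

Our main results are the following:
\begin{itemize}
\item[(i)] \emph{The isoperimetric inequality.} In each class of simply connected
domains with a given Lipschitz character, the disk is the unique maximizer at
every sufficiently large flux (Theorem~\ref{thm:main}).
\item[(ii)] \emph{The curvature bound.} The upper bound in~\eqref{eq:HM} holds
for every simply connected Lipschitz domain, with
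$\kappa_{\max}\in(0,+\infty]$ understood in the sense of distributions
(Theorem~\ref{thm:curv}).
\end{itemize}
We do not settle the whole conjecture. Intermediate fluxes are not covered, and
our threshold is not explicit and depends on the Lipschitz character.

At low flux, \eqref{eq:FH} was proved by Colbois, L\'ena, Provenzano and
Savo~\cite{CLPS}, in the range where the ground state of the disk is radial. A
related bound for convex domains is due to Kachmar and Lotoreichik~\cite{KL}. At
high flux, \eqref{eq:HM} and the Pestov--Ionin theorem give~\eqref{eq:FH} for
each fixed smooth domain other than a disk, above a threshold that depends on the
domain~\cite{FH-ineq}. For the Dirichlet problem in strong fields see~\cite{LM},
and for the disk at all fields see~\cite{LS}.

The argument based on~\eqref{eq:HM} has two limitations. First, it needs a
boundary that is smooth on the magnetic length scale $b^{-1/2}$. For rough
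boundaries even the leading term is delicate. The existence of a state below
$\Theta_0b$ is known for slightly bent half-planes~\cite{BFKR}, and was proved
for all convex sectors only recently~\cite{KS}. Second, the argument gives
nothing for domains that approach the disk as $b$ grows. There the difference in
\eqref{eq:FH} can be smaller than the flux oscillations, or than any power of
$b^{-1}$.

To deal with rough boundaries we attach a direction field $\eb$ to a boundary
layer, by solving a semilinear Cauchy--Riemann system. Solutions of the
eigenvalue equation that satisfy a Riemann--Hilbert boundary condition built from
$\eb$ have low energy. Such solutions exist unless $\eb$ makes a full turn along
the boundary, and a full turn forces a bound on the curvature. Some ingredients
are borrowed. The energy identity is a weighted form of the Bogomolny identity
and the ground state representation. Complex derivatives of solutions are also
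used as boundary variables by Tang and Wang~\cite{TW}, in a different way. In the
limiting argument we use the entropies of~\cite{DKMO} for the eikonal equation.

The article is organized as follows. Section~\ref{sec:setup} fixes the notation
and Section~\ref{sec:results} states the results. Section~\ref{sec:rough} treats
rough boundaries and reduces~\eqref{eq:FH} to nearly circular domains, which are
treated in Section~\ref{sec:circ}. Appendix~\ref{app:proofs} contains two
technical proofs, and Appendix~\ref{app:model} the facts we need about the
half-plane model.

\section{The setup}\label{sec:setup}

For a bounded Lipschitz domain $U\subset\R^2$ and $b>0$ we set
\[
 \lambda_1(U,b)=\inf_{0\ne u\in H^1(U)}
 \frac{\int_U|(\nabla-\ii\mathbf A)u|^2}{\int_U|u|^2},
 \qquad \mathbf A=\frac b2(-x_2,x_1).
\]

\begin{definition}
Let $M\ge1$. A bounded simply connected domain $U$ of area $\pi R^2$ belongs to
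$\mathcal L(M)$ if, in the disk of radius $R/M$ around each boundary point, it is
after a rotation the subgraph of an $M$-Lipschitz function.
\end{definition}

The class is invariant under dilations, and every bounded simply connected
Lipschitz domain belongs to some $\mathcal L(M)$. We identify $\R^2$ with
$\mathbb C$ and write the outward normal as $\nu=\ee^{\ii\theta(s)}$, where $s$
is counterclockwise arc length. The angle $\theta$ is chosen to stay in an
interval of length less than $\pi$ in each Lipschitz chart. We define
\[
 \kappa_{\max}(U)=\inf\{K:\ \theta'\le K\text{ in the sense of distributions}\}
 \in(0,+\infty].
\]

In the proofs we scale so that $b=2$, and then $\Phi=R^2$. We consider a sequence
$U=U_n\in\mathcal L(M)$ with $R=R_n\to+\infty$, and pass to subsequences freely.
The symbol $o(\cdot)$ refers to $n\to+\infty$.

By the compactness of uniformly Lipschitz domains~\cite{Ch}, after translations
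$U_n/R_n$ converges to a Lipschitz Jordan domain $U_\infty$ of area $\pi$. Gluing
the directions of finitely many charts by a partition of unity gives a smooth
vector field that is uniformly transversal to all these boundaries. We label its
flow lines by $Y\in\R/\Z$ and measure area along them. After dilation by $R$,
this gives coordinates $(x,y)$, with $y=RY\in\R/R\Z$, in a neighborhood of
$\partial U$ of width comparable to $R$. They preserve area and orientation, are
uniformly bi-Lipschitz, and their higher derivatives are $O(1/R)$. In these
coordinates
\[
 U=\{x<h(y)\},\qquad |h'|\le C.
\]
We denote by $z(y)$ the point of $\partial U$ with coordinate $y$. We fix an even
smooth probability density $\varrho$ supported in $(-1,1)$, and set
$J=|(z*\varrho)'|$.

With $\partial=\frac12(\partial_1-\ii\partial_2)$, let $D=\partial-\bar z/2$ and
$\Db=\bar\partial+z/2$. We use the constants
\[
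 a=\tfrac12(1-\Theta_0),\qquad \xi=\sqrt{2\Theta_0},\qquad \Cs=\sqrt2\,C_1.
\]
Let $j(u)=\im(\bar u\,\nabla_su)$ be the boundary current, where $\nabla_s$ is
the tangential component of $\nabla-\ii\mathbf A$. Integration by parts gives
\begin{equation}\label{eq:q}
 \mathfrak q[u]\coloneqq\int|(\nabla-\ii\mathbf A)u|^2-2\Theta_0|u|^2
 =4\int\bigl(|\Db u|^2+a|u|^2\bigr)+\int_{\partial}j(u)\dd s .
\end{equation}

Finally, put $k(r)=-\xi-2r$. Let $u_0>0$ be the de Gennes ground state, so that
$u_0''=(k^2-\xi^2)u_0$, $u_0'(0)=0$ and $\int_{-\infty}^0u_0^2=1$. The next lemma
is proved in Appendix~\ref{app:profiles}.

\begin{lemma}\label{lem:profiles}
There are smooth positive functions $w_0,p,q,\alpha,\beta,\gamma$ on
$(-\infty,0]$ such that $\alpha+\beta=1$, the function $\mu=\alpha q+\beta p$ is
bounded, and
\begin{equation}\label{eq:P1}
\begin{gathered}
 au_0=pw_0,\qquad w_0'=(p+q)w_0,\qquad pq=a+\alpha,\\
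 \beta'=2(\alpha q-\beta p)>0,\qquad \mu'=\beta'(p-q),\qquad
 (\alpha\gamma w_0^2)'=\mu w_0^2 .
\end{gathered}
\end{equation}
Moreover, $\sigma\coloneqq-\beta'\gamma'/(4\gamma)$ is positive for $r<0$, and
\begin{equation}\label{eq:P2}
 \gamma(0)=1,\quad\alpha(0)=\frac{2a}{\xi^2},\quad\mu(0)=\frac{4a}\xi,\quad
 \alpha(0)w_0(0)^2-\int_{-\infty}^0\mu w_0^2=\frac{a\Cs}2 .
\end{equation}
The function $V(r)=\int_{-\infty}^r\beta'/(2\alpha\gamma)$ is finite. Put
$v_0=V(0)$ and define $f$ on $[0,v_0]$ by $f(0)=0$ and $f(V)=V'$. Then $f$ is
H\"older continuous, $f'>0$ near $0$, and $f(v)/v$ is bounded below by a positive
constant.
\end{lemma}

We extend $f$ by zero to $v<0$, and to $v>v_0$ as a smooth positive function that
is eventually constant. We extend $V$ to $r>0$ by $V'=f(V)$.

\section{Main results}\label{sec:results}

\subsection{The isoperimetric inequality}

\begin{theorem}\label{thm:main}
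For every $M\ge1$ there is $\Phi_0(M)$ such that, if $U\in\mathcal L(M)$ and
$b|U|/2\pi\ge\Phi_0(M)$, then
\[
 \lambda_1(U,b)\le\lambda_1(U^*,b),
\]
with equality only if $U$ is a disk.
\end{theorem}

The domain may depend on $b$ in an arbitrary way. It may have any number of
corners, oscillate on the magnetic length scale, or be arbitrarily close to the
disk. Simple connectivity cannot be dropped from the conjecture,
see~\cite[Remark~2.4]{FH-ineq}.

\begin{remark}[Nucleation field]
For a Ginzburg--Landau parameter $\varkappa$, the lower local critical field is
$\inf\{H>0:\lambda_1(U,\varkappa H)\ge\varkappa^2\}$. Among domains of area $\pi$
in $\mathcal L(M)$, the disk is its unique minimizer for all
$\varkappa\ge\varkappa_0(M)$. Indeed, constant trial states give
$\lambda_1(U,b)\le C(M)b^2$, so the flux at the critical field is large and
Theorem~\ref{thm:main} applies there.
\end{remark}

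\subsection{The curvature bound}

\begin{theorem}\label{thm:curv}
For every bounded simply connected Lipschitz domain $U$,
\[
 \liminf_{b\to+\infty}\frac{\Theta_0b-\lambda_1(U,b)}{\sqrt b}
 \ge C_1\kappa_{\max}(U).
\]
\end{theorem}

In particular, if the left-hand side is finite, then the normal to $\partial U$
has bounded variation.

\section{The rough regime}\label{sec:rough}

\subsection{Introduction}

In this section we prove the following result, which contains
Theorem~\ref{thm:curv}.

\begin{proposition}\label{prop:rough}
Let $K>0$ and suppose that
\begin{equation}\label{eq:hyp}
 \lambda_1(U_n,2)\ge2\Theta_0-(K\Cs+o(1))/R .
\end{equation}
Then $\kappa_{\max}(U_\infty)\le K$. If $K=1$, then $U_\infty$ is a unit disk and
\begin{equation}\label{eq:flat}
 \frac1R\int_0^RJ\dd y\to2\pi,\qquad
 \sup_{y}\,\sup_{|t|\le1}|z(y+t)+z(y-t)-2z(y)|\to0 .
\end{equation}
\end{proposition}

The eigenvalue is continuous under uniform convergence of equi-Lipschitz
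boundaries~\cite{Ch}. Mollifying $h$ on a sufficiently small scale, we may
therefore assume in this section that $h$ is smooth.

Put $d=h(y)-x$ and $T=\sqrt R$. We work on the strip $S=\{0<d<T,\ y\in\R\}$,
which is the universal cover of a collar of $\partial U$. It carries the
Euclidean metric and the magnetic potential of the collar. We write $\partial_+S$
for its side $d=0$ and $\partial_-S$ for its side $d=T$.

\subsection{An energy identity}

Let $\nabla^\perp=(\partial_2,-\partial_1)$. Given $\zeta=\zeta(y)$, we put
$Z=\nabla^\perp\zeta$ and consider real functions $v,\psi$ such that
\begin{equation}\label{eq:sys}
 \nabla v+\nabla^\perp(\psi-\zeta)=f(v)\eb,\qquad \eb=\ee^{\ii\psi},\qquad
 v|_{\partial_+S}=v_0,\quad v|_{\partial_-S}=0 .
\end{equation}
The components of this equation along $\eb$ and $\ii\eb$ are
\begin{equation}\label{eq:comp}
 \Div\eb=f(v)-\partial_{\eb}v+Z\cdot\eb,\qquad
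 \partial_{\eb}\psi=\partial_{\ii\eb}v+\partial_{\eb}\zeta .
\end{equation}
Suppose that $0<v<v_0$ in $S$. We set $r=V^{-1}(v)$, evaluate the functions of
Lemma~\ref{lem:profiles} at $r$, and define
\[
 \ab=\nabla r-\eb,\qquad \mathbf p=p\eb,\qquad
 \mathbf q=q\eb+\frac{\beta'}{2\alpha}\ab ,
\]
\begin{align*}
 \E[W]&=\int_S\beta|DW-\bar{\mathbf p}W|^2+\alpha|\Db W-\mathbf qW|^2
        +\sigma|\ab|^2|W|^2,\\
 \mathcal G[W]&=\alpha(0)\int_{\partial_+S}\zeta'|W|^2\dd y
        -\int_S\mu\,Z\cdot\eb\,|W|^2 .
\end{align*}
We write $\E[W;Q]$ when the integral is restricted to a set $Q$.

\begin{lemma}\label{lem:identity}
Let $\chi$ be real and smooth, with compact support in $S\cup\partial_+S$.
Suppose that, near its support,
\begin{equation}\label{eq:RH}
 \Db u=w,\quad Dw=au\quad\text{in }S,\qquad
 w=\tfrac\xi2\,\eb\,u\quad\text{on }\partial_+S .
\end{equation}
Then
\begin{equation}\label{eq:identity}
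 a\,\mathfrak q[\chi u]=-4\E[\chi w]-2\mathcal G[\chi w]
 +\int_S|\nabla\chi|^2\bigl(a|u|^2+|w|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\chi w$ and $\mathbf m=\alpha\mathbf q+\beta\mathbf p$. Since
$\bar\partial\beta=\alpha\mathbf q-\beta\mathbf p$ and $[D,\Db]=1$, expanding the
squares gives
\begin{multline}\label{eq:squares}
 |DW|^2+a|W|^2=\beta|DW-\bar{\mathbf p}W|^2+\alpha|\Db W-\mathbf qW|^2
 +\mathcal R|W|^2\\
 +\re\bigl[\bar\partial(\alpha\bar WDW)-\partial(\alpha\bar W\Db W)
 +\partial(\mathbf m|W|^2)\bigr],
\end{multline}
where $\mathcal R=a+\alpha-\frac12\Div\mathbf m-\beta p^2-\alpha|\mathbf q|^2$.
We have $\mathbf m=\mu\eb+\alpha\gamma f\ab$, and
$f\ab=-\nabla^\perp(\psi-\zeta)$ is divergence free. By~\eqref{eq:comp},
\[
 \Div\mathbf m=\mu'(1+\ab\cdot\eb)+\mu(Z-f\ab)\cdot\eb
 +(\alpha\gamma)'f\,(\ab\cdot\eb+|\ab|^2).
\]
We sort the terms of $\mathcal R+\frac12\mu Z\cdot\eb$ by their degree in $\ab$,
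using~\eqref{eq:P1} and $2\alpha\gamma f=\beta'$. The term of degree zero is
\[
 a+\alpha-(\alpha q-\beta p)(p-q)-\beta p^2-\alpha q^2=a+\alpha-pq=0 .
\]
The coefficient of $-\ab\cdot\eb$ is
\[
 \tfrac12\mu'+q\beta'+\tfrac12f\bigl((\alpha\gamma)'-\mu\bigr)
 =(\tfrac12\beta'-\alpha\gamma f)(p+q)=0 .
\]
The coefficient of $|\ab|^2$ is
$-\frac12(\alpha\gamma)'f-\beta'^2/(4\alpha)=\sigma$. Thus
$\mathcal R=\sigma|\ab|^2-\frac12\mu Z\cdot\eb$.

On $\partial_+S$ we have
\[
 j(W)=\tfrac{\xi^2}4j(\chi u)+\psi_s|W|^2,\qquad
 \mathbf m\cdot\nu=\mu(0)\,\eb\cdot\nu-\alpha(0)(\psi_s-\zeta_s).
\]
Hence $\psi_s$ cancels from the boundary term
$\frac12\int(\alpha j(W)+\mathbf m\cdot\nu|W|^2)\dd s$ that arises on
integrating~\eqref{eq:squares}. With
$\Pi=\frac\xi4\int_{\partial_+S}\eb\cdot\nu\,|\chi u|^2\dd s$
and~\eqref{eq:P2}, we get
\[
 \int|DW|^2+a|W|^2=\E[W]+\tfrac12\mathcal G[W]
 +\tfrac a4\int_{\partial_+S}j(\chi u)\dd s+2a\Pi .
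\]
On the other hand, integrating $\re\partial(\chi^2\bar uw)$ gives
\begin{align*}
 \int|DW|^2+a|W|^2&=a\Pi+\tfrac14\int|\nabla\chi|^2|w|^2,\\
 \int|\Db(\chi u)|^2+a|\chi u|^2&=\Pi+\tfrac14\int|\nabla\chi|^2|u|^2 .
\end{align*}
These three formulas and~\eqref{eq:q} give~\eqref{eq:identity}.
\end{proof}

\subsection{The direction field and its local rigidity}

A positive $\zeta'$ lowers the energy in~\eqref{eq:identity}. We can also afford
a negative $\zeta'$ where the solution differs from the half-plane solution,
because $\E$ is large there. We choose $\zeta$ accordingly.

Fix a small $\varepsilon>0$ and $K'>K$. The parameters $\ell\ge4$ and $c>0$ will
depend on $\varepsilon$, but not on $K'$. For $j\in\Z$ let
$Q_j(\ell)=\{|y-j|<\ell,\ 0<d<\ell\}$ and $\eb_j=\eb(z(j))$, and put
\[
 \Delta_j=\sup_{z\in Q_j(\ell)}
 \Bigl(|\eb-\eb_j|+\bigl|v-V\bigl(\eb_j\cdot(z-z(j))\bigr)\bigr|\Bigr).
\]
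We couple~\eqref{eq:sys} with
\begin{equation}\label{eq:zeta}
 \zeta'(y)=\frac{K'}RJ(y)-c\sum_j\omega_j\varrho(y-j),\qquad
 \omega_j=\min\bigl\{1,(2\Delta_j/\varepsilon-1)_+\bigr\}.
\end{equation}

\begin{lemma}\label{lem:exist}
There is $\ell=\ell(\varepsilon)$ such that, for small $c$ and large $n$, the
problem \eqref{eq:sys}, \eqref{eq:zeta} has a solution. It is $C^1$ on $\bar S$
with bounded derivatives, and smooth away from $\partial_-S$. It satisfies
$0<v<v_0$ in $S$, and $v\le\varepsilon$ where $d\ge\ell$.
\end{lemma}

The proof is in Appendix~\ref{app:exist}. The next lemma says that $\E$ is small
only near the half-plane solution. For a function $W$ we write
$m_j=\int_j^{j+1}|W(z(y))|^2\dd y$.

\begin{lemma}\label{lem:rigid}
Fix $\ell'\ge4$. For each $n$ take a solution as in Lemma~\ref{lem:exist}, a box
$Q=Q_j(\ell')$ and a function $W\in H^1(Q)$ with $m_j=1$. Suppose that $Z\to0$
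uniformly on $Q$ and that $\E[W;Q]\to0$. Then, uniformly on $Q$,
\[
 \eb-\eb_j\to0,\qquad r-\eb_j\cdot(z-z(j))\to0 .
\]
Moreover, $|W|-w_0(r)/w_0(0)$ and $|DW|/a-u_0(r)/w_0(0)$ tend to zero in
$L^2(Q)$, and $|W|\to1$ in $L^2$ of the side $d=0$.
\end{lemma}

\begin{proof}
The function $v$ is bounded, is constant on $\partial_+S$, and solves
$\Delta v=\Div(f\eb)$. By Meyers' estimate~\cite{Me}, $\nabla v$ is bounded in
$L^{p_0}(Q)$ for some $p_0>2$, and then so is $\nabla\psi$. In the coordinates
$(d,y-j)$ we may thus assume that $v$, $\eb$ and $z-z(j)$ converge uniformly. The
limit solves the equation in~\eqref{eq:sys} with $Z=0$. It satisfies $v<v_0$ in
the interior, since $\Delta v=f^2>0$ at a point where $v>0$ and $\nabla v=0$.

Let $O$ be the component of $\{v>0\}$, for the limit, that is adjacent to the
side $d=0$. Let $O'\subset O$ be a connected Lipschitz set that contains a strip
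along this side and on which $v$ is bounded below. The first two terms of $\E$
give, on $O'$,
\[
 |\nabla|W||\le C(1+|\nabla v|)|W|+o_{L^2}(1).
\]
By the H\"older and interpolation inequalities,
$\||W|\|_{H^1(O')}\le C\|W\|_{L^2(O')}+o(1)$. The last norm is bounded below,
because $m_j=1$. Hence $|W|/\|W\|_{L^2(O')}$ converges weakly in $H^1$ to some
$W_*\ne0$, and $|\nabla W_*|\le GW_*$ for some $G\in L^{p_0}$. Morrey's
inequality, applied to $\log(W_*+t)$ with $t\to0^+$, shows that $W_*$ is
continuous and positive up to the boundary. In particular $\|W\|_{L^2(O')}$ is
also bounded above.

The third term of $\E$ now gives $\nabla r=\eb$ in the limit. By~\eqref{eq:sys},
$\psi$ is constant and $r$ is affine on $O$. Thus $v$ is bounded below on $O$, so
$O$ is the whole box and we may take $O'=O$. Finally, the first two terms of $\E$
give $\nabla\log W_*=(p+q)\eb$ and $|DW|-p|W|\to0$. We conclude
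by~\eqref{eq:P1}.
\end{proof}

\subsection{The winding of the direction field}

\begin{lemma}\label{lem:wind}
Assume~\eqref{eq:hyp}. There is $c=c(\varepsilon)>0$ such that, for every $K'>K$
and all large $n$,
\[
 \liminf_{N\to+\infty}\frac{\psi(z(NR))-\psi(z(0))}N\ge2\pi .
\]
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some large $n$. We divide the argument into
four steps.

\medskip\noindent\textbf{Step 1 (Many solutions).}
Let $S_N$ be the annulus obtained from $S$ by identifying $y$ and $y+NR$. On its
outer boundary choose a smooth unit field $\tilde\eb$ that equals $\eb$ for
$0\le y\le(N-1)R$, with a $C^1$ bound independent of $N$. Along a sequence of
values of $N$ we have $N-\deg\tilde\eb\to+\infty$. Consider the problem
\begin{equation}\label{eq:RHN}
 \Db u=w,\quad Dw=au,\qquad
 w=\tfrac\xi2\tilde\eb u\ \text{ on }\partial_+S_N,\qquad
 w=-\nu u\ \text{ on }\partial_-S_N,
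\end{equation}
where $\nu$ is the outward normal of $S_N$.

Up to terms of order zero, this is the Cauchy--Riemann operator of a line bundle
on the double of $S_N$, which is a torus. The bundle is obtained by gluing with
the coefficient in the boundary condition, and its degree is minus the winding
number of that coefficient along the oriented boundary. The normal has winding
number $-N$ along $\partial_-S_N$. By the Riemann--Roch theorem, the index
of~\eqref{eq:RHN} is $N-\deg\tilde\eb$. So the dimension of the space of solutions
tends to infinity.

We regard the solutions as periodic functions on $S$. We multiply the identity
$\partial(\bar uw)=|w|^2+a|u|^2$ by $\ee^{\delta(d-|y-j|)}$, with a small fixed
$\delta>0$, and integrate. The term from $\partial_-S$ has a favorable sign. With
$\Sigma_j=S\cap\{j<y<j+1\}$, we obtain
\begin{equation}\label{eq:agmon}
 \int_{\Sigma_j}\ee^{\delta d}\bigl(|u|^2+|w|^2\bigr)
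 \le C\int_\R\ee^{-\delta|y-j|}|w(z(y))|^2\dd y .
\end{equation}

\medskip\noindent\textbf{Step 2 (Localization).}
Normalize the solutions by $\int_0^{NR}|w(z(y))|^2\dd y=1$. By~\eqref{eq:agmon}
and the local elliptic estimate, they are bounded in $H^1(\{|y|<4R\})$, uniformly
in $N$ for our fixed $n$. The trace map is compact. Hence, for large $N$, there
is a normalized solution with
\[
 \int_{|y|<4R}|w(z(y))|^2\dd y\le R^{-2}.
\]
Let $\chi$ be a cutoff with bounded gradient, supported in
$\{0<y<(N-1)R,\ d<T\}$ and equal to one on $\{R<y<(N-2)R,\ d<T/2\}$. Put
$W=\chi w$. From now on $m_j$ refers to $W$, and all constants are independent of
$N$ and $n$. By~\eqref{eq:agmon}, the last term in~\eqref{eq:identity} and
$\|DW-a\chi u\|^2$ are $O(R^{-2})$. Moreover, $\sum_jm_j=1+O(R^{-2})$ and
\begin{equation}\label{eq:agmon2}
 \int_{\Sigma_j}\ee^{\delta d}\bigl(|W|^2+|DW|^2\bigr)
 \le C\sum_i\ee^{-\delta|i-j|}m_i+\iota_j,\qquad
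 \iota_j\ge0,\quad\sum_j\iota_j=O(R^{-2}).
\end{equation}

\medskip\noindent\textbf{Step 3 (Choice of $c$).}
For $\ell'\ge\ell$ let
$E_j(\ell')=\iota_j+\sum_i\ee^{-\delta|i-j|/2}\E[W;Q_i(\ell')]$, so that
\[
 \sum_jE_j(\ell')\le C_{\ell'}\bigl(\E[W]+R^{-2}\bigr).
\]
If $c$ is small and $n$ is large, then
\begin{equation}\label{eq:cells}
\begin{aligned}
 m_j&\le\ee^{\delta/2}m_{j\pm1}+C\E[W;Q_j(\ell)]&&\text{for all }j,\\
 m_j&\le C\E[W;Q_j(\ell)]&&\text{if }\omega_j>0,
\end{aligned}
\end{equation}
with $C$ depending on $\varepsilon$ but not on $c$ or $K'$. Otherwise we could let
$\|Z\|_\infty\to0$ and $C\to+\infty$, normalize by $m_j=1$, and deduce from
Lemma~\ref{lem:rigid} that $m_{j\pm1}\to1$ and $\Delta_j\to0$.

Iterating the first inequality and inserting the result in~\eqref{eq:agmon2}
gives
\begin{equation}\label{eq:column}
 \int_{\Sigma_j}\ee^{\delta d}\bigl(|W|^2+|DW|^2\bigr)\le C(m_j+E_j(\ell)).
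\end{equation}
By~\eqref{eq:cells} and~\eqref{eq:column}, the sum in~\eqref{eq:zeta} contributes
at most $Cc(\E[W]+R^{-2})$ to $2|\mathcal G[W]|$. We fix $c$ so that $Cc\le1$.

\medskip\noindent\textbf{Step 4 (Conclusion).}
The remaining part of $\mathcal G[W]$ is $(K'/R)\sum_jG_j$, where
\[
 G_j=\alpha(0)\int_j^{j+1}J|W(z(y))|^2\dd y
 -\int_{\Sigma_j}\mu J\,\eb\cdot\nabla^\perp y\,|W|^2 .
\]
Put $A_j=a^{-2}\int_{\Sigma_j}|DW|^2$, and choose $\varepsilon'>0$ with
$(1-\varepsilon')K'>K$. We claim that there are $\ell'$ and $C$ such that, for
large $n$ and all $j$,
\begin{equation}\label{eq:gain}
 2G_j\ge(1-\varepsilon')a\Cs A_j-CE_j(\ell'),\qquad
 m_j\le C(A_j+E_j(\ell')).
\end{equation}
When $E_j(\ell')/m_j$ is bounded below, this follows from~\eqref{eq:column}. It
therefore suffices to consider sequences with $E_j(\ell')/m_j\to0$. For these,
\eqref{eq:cells} shows that $\omega_i=0$ for $|i-j|\le\ell'+1$. Thus $Z\to0$ on
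$Q_j(\ell')$, and Lemma~\ref{lem:rigid} applies. In the limit the boundary is
straight, $J$ is constant and $J\,\eb\cdot\nabla^\perp y=1$. By~\eqref{eq:P2},
\[
 \frac{2G_j}{m_j}\to\frac{a\Cs J}{w_0(0)^2},\qquad
 \frac{A_j}{m_j}\to\frac{J}{w_0(0)^2},
\]
up to the contribution of the region $d>\ell'$, which is $O(\ee^{-\delta\ell'})$
by~\eqref{eq:column}. Taking $\ell'$ large proves~\eqref{eq:gain}.

Let $A=\sum_jA_j=\|\chi u\|^2+O(1/R)$. Summing~\eqref{eq:gain} and
using~\eqref{eq:identity}, we get, for large $n$,
\[
 a\,\mathfrak q[\chi u]\le-\E[W]-(1-\varepsilon')\frac{aK'\Cs}RA+O(R^{-2}),
 \qquad 1\le C(A+\E[W]).
\]
Now split $\chi u$ by a quadratic partition of unity in $y$, with supports of
length less than $R$ and gradients $O(1/R)$. Each piece defines a function in
$H^1(U)$. The IMS formula and~\eqref{eq:hyp} give
$\mathfrak q[\chi u]\ge-(K\Cs+o(1))\|\chi u\|^2/R$. This is a contradiction.
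\end{proof}

\subsection{Proof of Theorem~\ref{thm:curv}}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
We may assume that $J(R\,\cdot)$ converges weakly-$*$ to a function $J_\infty$.
We parametrize $\partial U_\infty$ by $Y$, and use $\dd s$ and $\nu$ for its arc
length and normal.

\medskip\noindent\textbf{Step 1 (A one-sided bound).}
Let $\psi_-(y)$ be the value of $\psi$ on $\partial_-S$. There $f(v)=0$ and $v$
attains its minimum, so~\eqref{eq:sys} gives $\psi_-'\le\zeta'$. For fixed $n$,
the difference $\psi_-(y)-\psi(z(y))$ is bounded. By Lemma~\ref{lem:wind} there
are three consecutive periods, which we label $0<y<3R$, over which $\psi_-$
increases by at least $6\pi-1/R$. Hence
\begin{equation}\label{eq:budget}
 c\sum_{1\le j\le3R-1}\omega_j\le\frac{3K'}R\int_0^RJ\dd y-6\pi+\frac1R .
\end{equation}
So $\int_0^{3R}|\zeta'|$ is bounded, and $\Delta_j<\varepsilon$ for all but a
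bounded number of these $j$. We call such $j$ \emph{good}. For good $j$, the curve
$z(y)$ is affine on $|y-j|\le3$ up to an error $O(\varepsilon)+o(1)$, with outward
normal $\eb_j$.

By Helly's theorem, after subtracting a multiple of $2\pi$, the functions
$\psi_-(RY)$ converge pointwise on $[0,3]$ to a function $\Psi$ with
\begin{equation}\label{eq:Psi}
 \dd\Psi\le K'J_\infty\dd Y,\qquad\Psi(3)-\Psi(0)\ge6\pi .
\end{equation}

\medskip\noindent\textbf{Step 2 (Two conservation laws).}
By~\eqref{eq:comp},
\[
 \curl(\ee^v\eb)=\ee^v\partial_{\eb}\zeta,\qquad
 \Div(\ee^v\eb)=\ee^v(f+Z\cdot\eb).
\]
Let $I\Subset(0,3)$ be an interval. We integrate the first identity over
$\{y\in RI\}$. The right-hand side and the lateral sides contribute $O(T)=o(R)$,
and each good $j$ contributes $O(\varepsilon)$ on $\partial_+S$. Dividing by $R$
and passing to the limit gives
\begin{equation}\label{eq:law1}
 \int_I\ee^{\ii\Psi}\cdot(\ii\nu)\dd s=O(\varepsilon).
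\end{equation}

The second identity gives $\int f(v)\le CR$ over the three periods, and hence
$\int v\le CR$. Here $C$ is independent of $\varepsilon$ for large $n$. Let
$\Omega=\{y\in RI,\ d>\ell\}$. We test $\Delta v=\Div(f\eb)$ with $v$ times a
cutoff, and recall that $v\le\varepsilon$ in $\Omega$. This yields
\begin{equation}\label{eq:deep}
 \int_\Omega|\nabla v|^2+|\nabla\psi|^2\le CR,\qquad
 \int_\Omega v^2\le C\varepsilon R .
\end{equation}

Suppose that $I$ is short. Then the normals of all the boundaries over $I$ lie in
a closed arc of length less than $\pi$. Choose a smooth $F_1$ with $|F_1|\le1$ and
$F_1(\psi+\pi)=-F_1(\psi)$, equal to one near this arc. Let $F_2$ be a primitive
of $-F_1$, which is periodic. Put $\mathbf F(\psi)=(F_1+\ii F_2)\ee^{\ii\psi}$.
Then
\[
 \Div\mathbf F(\psi)=(F_1'-F_2)\,\partial_{\eb}\psi
 =(F_1'-F_2)(\partial_{\ii\eb}v+\partial_{\eb}\zeta).
\]
By an integration by parts and~\eqref{eq:deep}, the integral of the right-hand
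side over $\Omega$ is $O(\sqrt\varepsilon R)+o(R)$. For good $j$, the flux of
$\mathbf F$ through $\{d=\ell,\ j<y<j+1\}$ is
$\int_j^{j+1}J\dd y+O(\varepsilon)+o(1)$. Therefore
\begin{equation}\label{eq:law2}
 \int_IJ_\infty\dd Y=\int_I\mathbf F(\Psi)\cdot\nu\dd s+O(\sqrt\varepsilon).
\end{equation}

\medskip\noindent\textbf{Step 3 (The curvature).}
We let $\varepsilon\to0$ and $K'\to K$, and use Helly's theorem again. The limit
$\Psi$ satisfies~\eqref{eq:Psi} with $K'=K$. By~\eqref{eq:law1},
$\ee^{\ii\Psi}=\pm\nu$ almost everywhere. Then~\eqref{eq:law2} gives
$J_\infty\dd Y\le\dd s$, and equality holds by lower semicontinuity of length.

The function $(\Psi-\theta)/\pi$ takes integer values. It is non-increasing,
because $\dd\Psi\le K\dd s$ and $\theta$ oscillates by less than $\pi$ on short
intervals. Its total decrease is less than one, because $\Psi$ gains at least
$6\pi$ and $\theta(Y+3)=\theta(Y)+6\pi$. Hence it is constant, and
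$\dd\theta\le K\dd s$.

\medskip\noindent\textbf{Step 4 (The case $K=1$).}
The Pestov--Ionin theorem states that a smooth, positively oriented Jordan curve
with signed curvature at most one encloses a unit disk, see~\cite{PI,PZ}. To
apply it, we mollify $\theta$ and integrate the resulting unit tangent minus its
mean. The closed curves so obtained converge to $\partial U_\infty$, and the upper
limit of their maximal curvatures is at most one. They are simple, being
transversal to the coordinate lines. Thus $U_\infty$ contains a unit disk. Its
area is $\pi$, so it is a unit disk.

The first part of~\eqref{eq:flat} now follows from $J_\infty\dd Y=\dd s$. Given
$\varepsilon$, choose $K'>1$ with $6\pi(K'-1)<c(\varepsilon)$.
By~\eqref{eq:budget}, every $j$ in a full period is good for large $n$. This gives
the second part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
We may assume that $|U|=\pi$. With $R=\sqrt{b/2}$ we have
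$\lambda_1(U,b)=R^2\lambda_1(RU,2)$. If the lower limit is at most $C_1K$,
then~\eqref{eq:hyp} holds for $U_n=R_nU$ along a sequence. Hence
$\kappa_{\max}(U)\le K$.
\end{proof}

\section{The nearly circular regime}\label{sec:circ}

\subsection{Introduction}

In this section $U_\infty$ is a unit disk and~\eqref{eq:flat} holds. The function
$h$ is again only Lipschitz. We denote by $\lambda$ the lowest eigenvalue of the
disk of radius $R$, and put
\[
 \mathfrak h[u]=\int_U|(\nabla-\ii\mathbf A)u|^2-\lambda|u|^2 .
\]
Our aim is to make $\mathfrak h$ negative when $U$ is not a disk. All errors must
therefore be small relative to the distance from $U$ to a disk. We split this
distance into the curvature of a regularized boundary and a remaining
displacement.

\subsection{The regularized boundary}

Let $\varpi$ be a smooth radial probability density, supported in the unit disk
and positive at the origin. By~\eqref{eq:flat}, near each boundary point
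$\mathbf 1_U*\varpi$ is $C^\infty$-close to the same convolution for a half-plane.
So there is a level, tending to $1/2$, whose level set $\Gamma$ is a smooth Jordan
curve enclosing the area $\pi R^2$. It is a graph $x=H(y)$. The functions $H-h$,
$H'-(h*\varrho)'$ and all higher derivatives of $H$ tend to zero uniformly. Its
length satisfies $2\pi R\le L=2\pi R(1+o(1))$.

From now on $s\in\R/L\Z$ is arc length on $\Gamma$, and $\|\cdot\|$ is the norm in
$L^2(\dd s)$. Let $\kappa$ be the curvature of $\Gamma$, and define
\[
 \bar\kappa=2\pi/L,\qquad\tk=\kappa-\bar\kappa,\qquad\eta\dd s=(h-H)\dd y .
\]
Both $\tk$ and $\eta$ have mean zero and tend to zero uniformly. Let $\vartheta$
be the primitive of $\tk$ with mean zero, and put
\[
 \N=\|\tk\|^2+\|\eta\|^2,\qquad\V=\|\vartheta\|^2/R .
\]
If $\N=0$, then $U$ is a disk. Let $\varpi_1$ be the restriction of $\varpi$ to a
line through the origin, normalized to have integral one. Define $\varpi_2$ by
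$\hat\varpi_2(\tau)=(1-\hat\varpi_1(\tau))/\tau^2$.

\begin{lemma}\label{lem:Gamma}
We have
\begin{gather}
 \|\tk'\|^2+\|\tk''\|^2\le C\N,\qquad
 \|\varpi_1*\eta-\varpi_2*\tk\|^2=o(\N),\label{eq:relation}\\
 L-2\pi R\le2R\V,\qquad\|\vartheta\|_{L^1}=o(R).\label{eq:deficit}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s_0$ and let $N_0^2=\int_{|s-s_0|<3}(\tk^2+\eta^2)\dd s$. Let $B$ be the disk
of curvature $\bar\kappa$ that has the same outward normal as $\Gamma$ at
$\Gamma(s_0)$. Within unit distance of this point, the symmetric difference of $U$
and $B$ has area $O(N_0)$. The values $\kappa'(s_0)$ and $\kappa''(s_0)$ are smooth
functions of the derivatives of $\mathbf 1_U*\varpi$ at the point, and these
functions vanish for $\mathbf 1_B*\varpi$. So both values are $O(N_0)$.
Integration in $s_0$ gives the first estimate.

Locally, $\Gamma$ is a normal graph over $\partial B$, of height
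$-\int_{s_0}^s(s-s')\tk(s')\dd s'+o(N_0)$. Hence
$(\mathbf 1_U-\mathbf 1_B)*\varpi$, evaluated at $\Gamma(s_0)$, is a fixed
multiple of
\[
 (\varpi_1*\eta-\varpi_2*\tk)(s_0)+o(N_0).
\]
By the definition of $\Gamma$, this value does not depend on $s_0$. Since $\eta$
and $\tk$ have mean zero, the second estimate follows.

After a rotation, $\Gamma'=\ee^{\ii(\bar\kappa s+\vartheta)}
=\sum_{j\ne0}c_j\ee^{\ii j\bar\kappa s}$. We have $\sum|c_j|^2=1$ and
$\sum_{j\ne1}|c_j|^2\le\|\vartheta\|^2/L$. The area formula gives
\[
 4\pi^2R^2=L^2\sum_{j\ne0}|c_j|^2/j\ge L^2-2L\|\vartheta\|^2,
\]
which implies the third estimate. Finally, $\Gamma/R$ converges to the unit circle
and so does its length. Hence the tangents converge in mean. The tangent angles do
so too, because all the curves are uniformly transversal to the coordinate lines.
This is the last estimate.
\end{proof}

\subsection{Expansion of the energy}

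On the disk we use the coordinates $t=(|z|^2-R^2)/2R$ and $s=R\arg z$. Choose a
ground state $u_R(t)\ee^{\ii ms/R}$, with $u_R>0$ and $\int_{-R/2}^0u_R^2=1$. With
$G_R=1+2t/R$ and $k_R=m/R-R-2t$, it solves
\[
 -(G_Ru_R')'+G_R^{-1}k_R^2u_R=\lambda u_R,\qquad u_R'(0)=0 .
\]
We extend $u_R$ to $t\le1$ by this equation. It is known that
$\lambda=2\Theta_0-(\Cs+o(1))/R$, that $k_R(0)\to-\xi$, and that $u_R\to u_0$ with
its derivatives, with uniform exponential decay as $t\to-\infty$
(see~\cite{FH} and~\cite[Chapter~5]{FH-b}).

The energy density $e_R=(G_Ru_Ru_R')'$ has integral zero, and
\begin{equation}\label{eq:disk}
 \int G_R^{-1}k_Ru_R^2\dd t=O(1/R),\qquad e_R(0)=O(1/R),\qquad
 e_R'(0)\to4\xi u_0(0)^2 .
\end{equation}
The first estimate holds because replacing $m$ by $m\pm1$ cannot lower the energy.
For the second, we multiply the equation by $G_Ru_R'$ and obtain
$e_R(0)=-\int(4k_R+2\lambda/R)u_R^2$. The third follows from $u_R\to u_0$.

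Near $\Gamma$, let $\rho$ be the signed outward distance and put
$t=\rho+\kappa\rho^2/2$. The coordinates $(t,s)$ preserve area. Let
$G=1+2\kappa t$. After a gauge transformation, the density of $\mathfrak h$ is
\begin{equation}\label{eq:density}
 G|u_t|^2+G^{-1}\bigl|(-\ii\partial_s+k_R+\delta_R)u
 -\tfrac\ii2\kappa'\rho^2u_t\bigr|^2-\lambda|u|^2 .
\end{equation}
Here $k_R(0)+\delta_R=\bar\kappa(m'-R^2)$, and we choose the integer $m'$ so that
$|\delta_R|$ is minimal. Then $|\delta_R|\le1/R$, and comparison with $m'=m$ gives
$|\delta_R|\le C(L-2\pi R)/R$. By~\eqref{eq:deficit},
\begin{equation}\label{eq:shift}
 |\delta_R|+R\delta_R^2+R|\bar\kappa-1/R|\le C\V .
\end{equation}
This is where the quantization of the flux enters.

Our trial state near the boundary is $u=g(s)(u_R(t)+\phi(t,s))$. Given a constant
$A\ge1$, we define $g>0$ by requiring that $g^2$ have mean one and
\[
 (g^2)'=-A\vartheta/R .
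\]
By~\eqref{eq:deficit}, $g\to1$ uniformly, and $\|g'\|^2=o(\V)$. Given
$\Xi\in C_c^\infty(\R^2)$, we put
\[
 \phi(t,s)=\sum_{\tau\in\bar\kappa\Z}\Xi(t,\tau)\hat{\mathcal K}(\tau)\ee^{\ii\tau s},
 \qquad\mathcal K=\tk-\eta'' .
\]
The function $\phi$ and its derivatives tend to zero uniformly, and their squared
$L^2$ norms are $O(\N)$. With $P=-\ii\partial_s+k(t)$, define the quadratic form
\begin{align*}
 \B(\tk,\eta,\phi)={}&\iint_{t<0}\Bigl(|\phi_t|^2
 +\bigl|P\phi-\tfrac\ii2\tk't^2u_0'\bigr|^2-\xi^2|\phi|^2
 +4\tk t\re(u_0'\phi_t-ku_0P\phi)\\
 &\hspace{4em}+\tk't^2ku_0\im\phi_t+4\tk^2t^2k^2u_0^2\Bigr)\dd t\dd s\\
 &+2\xi u_0(0)\int\bigl(u_0(0)\eta^2-\eta\im\phi_s(0,s)\bigr)\dd s .
\end{align*}

\begin{lemma}\label{lem:expand}
Given $\Xi$ and $\varepsilon>0$, there is $A$ such that, for large $n$, the
restriction of $u$ to $\{t>-1\}$ has an extension $\tilde u\in H^1(U)$ with
\[
 \mathfrak h[\tilde u]\le\B(\tk,\eta,\phi)+\varepsilon\N-\V .
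\]
\end{lemma}

\begin{proof}
The extension is constructed in Appendix~\ref{app:extend}. It is shown there that,
up to an error $o(\N+\V)$, the integrals in $t$ below may be taken over their full
range. The constants $C$ may depend on $\Xi$, but not on $A$.

We first expand~\eqref{eq:density} in $\{t<0\}$ with respect to $\tk$, $\phi$,
$g'$, $\delta_R$ and $\bar\kappa-1/R$. The term of order zero is
$\iint g^2e_R=0$. The terms linear in $g'$ or in $\tk'$ vanish, because $gu_R$ is
real. By the equation for $u_R$, the term linear in $\phi$ is
$O(\|g'\|\sqrt\N)=o(\N+\V)$. By~\eqref{eq:disk} and~\eqref{eq:shift}, the terms
linear in $\delta_R$ and $\bar\kappa-1/R$ are at most $C\V$. By~\eqref{eq:moment},
the term linear in $\tk$ is
\[
 2\int g^2\tk\dd s\int t\bigl(u_R'^2-G_R^{-2}k_R^2u_R^2\bigr)\dd t
 =-(\Cs+o(1))A\V .
\]
The quadratic terms in $(\tk,\phi)$ give the double integral in $\B$, up to
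$o(\N)$. The higher terms in these variables are $o(\N)$, by uniform smallness.
The remaining terms contain $g'$, $\delta_R$ or $\bar\kappa-1/R$. They are at most
$C\V+C\sqrt{\N\V}+o(\N+\V)$.

We then add the signed integral over the region between $\Gamma$ and $\partial U$.
There $t=(1+o(1))(x-H)\dd y/\dd s$. By~\eqref{eq:disk}, the density $g^2e_R$
contributes
\[
 e_R(0)\int(g^2-1)\eta\dd s+\bigl(2\xi u_0(0)^2+o(1)\bigr)\|\eta\|^2 .
\]
The first term is $o(\N+\V)$, since $e_R(0)=O(1/R)$ and $\|g^2-1\|\le CR\|g'\|$.
The rest of the density has gradient $o(1)$. Up to $o(\N)$, its contribution is
therefore the integral of its value at $t=0$ against $\eta\dd s$, which is
\[
 -2\xi u_0(0)\int\eta\im\phi_s(0,s)\dd s+O(\sqrt{\N\V})+o(\N+\V).
\]
Altogether,
$\mathfrak h[\tilde u]\le\B-(\Cs A-C)\V+C\sqrt{\N\V}+o(\N+\V)$. It remains to take
$A$ large.
\end{proof}

\subsection{Bounded and high frequencies}

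\begin{lemma}\label{lem:low}
There are $c_0,C>0$ with the following property. For every $\tau_0\ge1$ one can
choose $\Xi$ so that
\[
 \B(\tk,\eta,\phi)\le-c_0\N+\frac C{\tau_0}\bigl(\N+\|\eta\|_{H^{1/2}}^2\bigr)+o(\N).
\]
\end{lemma}

\begin{proof}
The form $\B$ is invariant under translations in $s$, so it splits over the pairs
of frequencies $\pm\tau$. It is convex in $\phi$.

Let $\tau>0$ and let $\tk,\eta$ be multiples of $\cos\tau s$. Put
$H_0=\tk/\tau^2$. We claim that
\begin{equation}\label{eq:invariance}
 \B(\tk,\eta,\phi)=\B(0,\eta+H_0,\phi+\phi_1),
\end{equation}
where
\[
 \phi_1=-\bigl(H_0+\tfrac12t^2H_0''\bigr)u_0'-\ii(2\tau^{-2}+\xi t+t^2)H_0'u_0 .
\]
To see this, take the periodic curve with curvature $\epsilon\tk$, and displace it
by $\epsilon\eta$. By the expansion above, the value of $\mathfrak q$ per period
on $u_0+\epsilon\phi$, cut off at depth $\epsilon^{-1/4}$, is
$\epsilon^2\B(\tk,\eta,\phi)+o(\epsilon^2)$. Up to $O(\epsilon^2)$, the Cartesian
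coordinates are
\[
 x_1=t+\epsilon\bigl(H_0+\tfrac12t^2H_0''\bigr),\qquad x_2=s-\epsilon tH_0' .
\]
In these coordinates the boundary is $x_1=\epsilon(\eta+H_0)$, and the function is
$u_0+\epsilon(\phi+\phi_1)$ in the Landau gauge. The corrections of order
$\epsilon^2$ to the function, the boundary, the period and the momentum do not
contribute. Indeed, $u_0$ is a ground state of energy zero for $\mathfrak q$, its
energy density vanishes at $t=0$, and $\int ku_0^2=0$. This
proves~\eqref{eq:invariance}.

Let $\Lambda_\pm(\tau)=(u_0'/u_0)(\pm\tau/2)$. For $\tk=0$, the minimum of the
double integral in $\B$, over modes $\ee^{\pm\ii\tau s}$ with boundary value one,
is $\Lambda_\mp$ per unit length. Minimizing also over the boundary values gives
\[
 \inf_\phi\B(\tk,\eta,\phi)=-\mathfrak g(\tau)\|\eta+H_0\|^2,\qquad
 \mathfrak g=u_0(0)^2\Bigl[\frac{\xi^2\tau^2}2
 \Bigl(\frac1{\Lambda_+}+\frac1{\Lambda_-}\Bigr)-2\xi\Bigr].
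\]
By Lemma~\ref{lem:second}, $\mathfrak g$ is positive for $\tau>0$ and tends to
infinity with $\tau$.

Now consider data of the form
$(\tk,\eta)=(\hat\varpi_1(\tau),\hat\varpi_2(\tau))\cos\tau s$. Then
$\eta+H_0=\tau^{-2}\cos\tau s$, and $|\hat\varpi_i|\le C/(1+\tau^2)$. So, for
$\tau$ bounded away from zero, there is $\phi$ with
\begin{equation}\label{eq:negative}
 \B(\tk,\eta,\phi)<-c_0\bigl(\|\tk\|^2+\|\eta\|^2\bigr).
\end{equation}
For $\tau$ near zero we take $\phi=A_0\tk u_0$. By~\eqref{eq:moment}, this gives
$\B\le(-2\Cs A_0+C+CA_0^2\tau^2)\|\tk\|^2$, and~\eqref{eq:negative} holds again if
$A_0$ is large. Thus~\eqref{eq:negative} holds for all $\tau\ge0$ with one $c_0$.

By density we may use profiles with compact support in $t$. By convexity and a
partition of unity in $\tau$, we may choose them smoothly for $|\tau|\le2\tau_0$.
We multiply them by an even cutoff in $\tau$ that equals one for $|\tau|\le\tau_0$
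and vanishes for $|\tau|\ge2\tau_0$. This defines $\Xi$.

Since $\hat\varpi_1+\tau^2\hat\varpi_2=1$, relation~\eqref{eq:relation} shows that
the actual data $(\tk,\eta)$ agree with
$(\varpi_1*\mathcal K,\varpi_2*\mathcal K)$ on $|\tau|\le2\tau_0$, up to
$o(\sqrt\N)$ in $L^2$. So~\eqref{eq:negative} applies to the frequencies
$|\tau|\le\tau_0$, up to $o(\N)$. By convexity, the other frequencies contribute
at most their value for $\phi=0$, again up to $o(\N)$. This value is bounded by a
constant times the part of $\|\tk\|_{H^1}^2+\|\eta\|^2$ at frequencies
$|\tau|>\tau_0$. We conclude by~\eqref{eq:relation}.
\end{proof}

\begin{lemma}\label{lem:high}
There are $c_1,C>0$ such that, for large $n$, some $u\in H^1(U)$ satisfies
$\mathfrak h[u]\le-c_1\|\eta\|_{H^{1/2}}^2+C\N$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:expand} with $\Xi=0$ gives $\tilde u$ with
$\mathfrak h[\tilde u]\le C\N-\V$. We multiply it by $\exp(\ii\chi/g^2)$, where
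$\chi\in H^1(U)$ is real and supported in $\{t>-1\}$. Define $\mathcal M$ by
$\mathcal M(0)=0$ and $\mathcal M'=(k_R+\delta_R)u_R^2/(1+2\bar\kappa t)$.
By~\eqref{eq:density} and~\eqref{eq:relation}, the energy increases by at most
\[
 2\int_U\mathcal M'(t)\chi_s\dd t\dd s
 +C\bigl(\|\chi\|_{H^1}^2+\N+\|g'\|^2\bigr).
\]
By Stokes' theorem, the integral equals $\int_{\partial U}\mathcal M\dd\chi$.

We parametrize $\partial U$ by $s$, following the coordinate lines from $\Gamma$.
On $\partial U$ we have $\mathcal M=F(\eta(s),s)$, where $F(0,s)=0$,
$|\partial_\eta F|$ is bounded above and below, and $|\partial_sF|\le C|\eta|$.
Comparing difference quotients gives
\[
 \|\eta\|_{H^{1/2}}\le C\|\mathcal M\|_{H^{1/2}(\partial U)},\qquad
 \|\mathcal M\|_{L^2(\partial U)}\le C\|\eta\| .
\]
By duality and the trace extension theorem, whose constants are uniform for
Lipschitz graphs, there is $\chi$ with
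$\|\chi\|_{H^1}\le C\|\eta\|_{H^{1/2}}$ and
\[
 \int_{\partial U}\mathcal M\dd\chi\le-\|\eta\|_{H^{1/2}}^2+C\|\eta\|^2 .
\]
A small fixed multiple of this $\chi$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $M$. After scaling, there are
$U_n\in\mathcal L(M)$, none of them a disk, with $R_n\to+\infty$ and
$\lambda_1(U_n,2)\ge\lambda$. Then~\eqref{eq:hyp} holds with $K=1$. By
Proposition~\ref{prop:rough}, the results of this section apply, and $\N>0$.

Choose $C_2$ so large that Lemma~\ref{lem:high} makes $\mathfrak h$ negative
whenever $\|\eta\|_{H^{1/2}}^2\ge C_2\N$. In the opposite case,
Lemma~\ref{lem:low} with a large fixed $\tau_0$ gives $\B\le-c_0\N/2$ for large
$n$. Then Lemma~\ref{lem:expand} with $\varepsilon=c_0/4$ makes $\mathfrak h$
negative. In both cases $\lambda_1(U_n,2)<\lambda$, which is a contradiction.
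\end{proof}

\appendix

\section{Two technical proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

\noindent\textbf{Step 1 (Existence).}
Let $\mathbf g$ be a continuous vector field on $\bar S$ with
$|\mathbf g|\le\sup f$, and let $(\omega_j)\in[0,1]^\Z$. The strip is smooth and
periodic. So $\Delta v=\Div\mathbf g$ has a unique bounded solution with the
boundary values in~\eqref{eq:sys}. Its gradient is bounded in every local Lebesgue
space with finite exponent, uniformly along the strip. Define $\zeta$ by the first
formula in~\eqref{eq:zeta}, and $\psi$ by
$\nabla^\perp(\psi-\zeta)=\mathbf g-\nabla v$, both vanishing at $z(0)$.

We map $(\mathbf g,(\omega_j))$ to $f(v)\ee^{\ii\psi}$ and the sequence given by
the second formula in~\eqref{eq:zeta}. This map is continuous and compact for
locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point.
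Since $f$ is H\"older continuous, Schauder estimates give the $C^1$ bounds. Where
$v>0$ the solution is smooth and, by~\eqref{eq:comp},
\begin{equation}\label{eq:v}
 \Delta v=(f'-f)\partial_{\eb}v+f\,(f+Z\cdot\eb).
\end{equation}

\medskip\noindent\textbf{Step 2 (Upper bounds).}
We may assume that $\varepsilon<v_0$. If $Z$ is small, then~\eqref{eq:v} gives
$\Delta v\ge c_\varepsilon-C_\varepsilon|\nabla v|$ on $\{v\ge\varepsilon\}$, with
$c_\varepsilon>0$. Suppose that $v(x_0,y_0)>\varepsilon$, and maximize
\[
 v-\ell_0^{-2}(\sup v)\bigl((x-x_0)^2+(y-y_0)^2\bigr)
\]
over $\bar S$. The maximum is attained within coordinate distance $\ell_0$ of
$(x_0,y_0)$, at a point where $v\ge v(x_0,y_0)$. For large $\ell_0$ this point
cannot be interior, so it lies on $\partial_+S$. This shows first that $v\le v_0$,
and then that $v\le\varepsilon$ for $d\ge C\ell_0$, with $\ell_0$ depending only on
$\varepsilon$. The same inequality excludes an interior point with $v=v_0$.

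\medskip\noindent\textbf{Step 3 (Positivity).}
Since $v$ is bounded, and harmonic where it is negative, we have $v\ge0$. Suppose
that $v$ has an interior zero. Then there is a disk $B\Subset S$ in which $v>0$,
with a zero $z_0\in\partial B$. Put $v_t=\int_0^v(f+t)^{-1}$ for $t>0$.
By~\eqref{eq:v}, in $B$,
\[
 \Delta v_t=-f'\bigl(|\nabla v_t|^2-\partial_{\eb}v_t\bigr)-f\,\partial_{\eb}v_t
 +\frac f{f+t}(f+Z\cdot\eb).
\]
So $\Delta v_t\le C|\nabla v_t|$ wherever $|\nabla v_t|\ge1$ and $f'(v)\ge0$, with
$C$ independent of $t$.

Take a Hopf barrier $\underline v$ on an annulus in $B$ adjacent to $\partial B$.
It vanishes on $\partial B$ and satisfies $|\nabla\underline v|\ge1$ and
$\Delta\underline v>C|\nabla\underline v|$. By the definition of $f$, the integral
of $1/f$ diverges at zero. Hence, for small $t$, we have $v_t>\max\underline v$ on
the inner circle and wherever $f'(v)<0$. So $v_t-\underline v$ has no negative
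minimum, and $v_t\ge\underline v$. This contradicts $\nabla v(z_0)=0$.\qed

\subsection{The extension in Lemma~\ref{lem:expand}}\label{app:extend}

For a small fixed $\varepsilon_0>0$, put
\[
 \mathfrak d(s)=\min\Bigl\{\sqrt R,\
 \varepsilon_0\inf_{s'}\bigl(|s-s'|+|\kappa(s')|^{-1}\bigr)\Bigr\}.
\]
This function is Lipschitz and tends to infinity uniformly. On $\Gamma$, arc length
is comparable to Euclidean distance, and
$|\kappa(s')|\le2\varepsilon_0/\mathfrak d(s)$ for
$|s'-s|\le\mathfrak d(s)/2\varepsilon_0$. It follows that $(t,s)$ are coordinates
on $\{|t|\le2\mathfrak d(s)\}$, and that $|\kappa t|\le2\varepsilon_0$ there.

\medskip\noindent\textbf{The case $\N\ge\exp(-R^{1/4})$.}
We cut $u$ off between $t=-\mathfrak d$ and $t=-2\mathfrak d$. This changes the
terms in the expansion by $O(\int\ee^{-c\mathfrak d}\dd s)$, for some $c>0$. If
$\mathfrak d(s)<\sqrt R$, there is $s'$ with
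$|s-s'|\le\mathfrak d(s)/\varepsilon_0$ and
$|\tk(s')|\ge\varepsilon_0/2\mathfrak d(s)$. The Sobolev inequality on a unit
interval around $s'$ gives
\[
 \ee^{-c\mathfrak d(s)}\le C\mathfrak d(s)^2\ee^{-c\mathfrak d(s)/2}
 \int\ee^{-c'|s''-s|}(\tk^2+\tk'^2)(s'')\dd s'' .
\]
Hence $\int\ee^{-c\mathfrak d}\dd s\le L\ee^{-c\sqrt R}+o(\N)=o(\N)$.

\medskip\noindent\textbf{The case $\N<\exp(-R^{1/4})$.}
Now $\mathfrak d=\sqrt R$ and $m'=m$. The curve $\Gamma$ is within
$O(R^C\sqrt\N)$ of a circle of radius $R$ in $C^3$, and $g-1=O(R^C\sqrt\N)$. The
quantities $L-2\pi R$ and $\delta_R$ are $O(R^C\N)$. We call a term negligible if
it is $O(R^C\ee^{-c\sqrt R}\N)$.

Let $U'$ be the region enclosed by the curve $t=-\sqrt R$. Let $u^*$ be the ground
state of the nearby disk, with a suitable constant phase. Near $\partial U'$ we
have $\phi=0$, and $u-u^*=O(R^C\ee^{-c\sqrt R}\sqrt\N)$ in $C^1$. We extend $u$ to
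$U'$ as $u^*+\chi(u-u^*)$, where $\chi$ is a cutoff equal to one on $\partial U'$.

Since $u^*$ solves the eigenvalue equation, the energy in $U'$ is, up to negligible
terms,
\[
 \int_{U'}e_R\Bigl(\frac{|z|^2-R^2}{2R}\Bigr)
 +2(G_Ru_R')(-\sqrt R)\int\Bigl(g\,u_R(-\sqrt R)-|u^*|\big|_{\partial U'}\Bigr)\dd s ,
\]
where the origin is the center of the disk. The area of $U'$ is
$\pi R^2-L\sqrt R$. So the mean radial displacement of $\partial U'$ from the
corresponding circle is $O(R^C\N)$, and the same holds for the mean of $g-1$. The
terms of first order therefore vanish. Up to negligible terms, the energy in $U'$
is $L\int_{-R/2}^{-\sqrt R}e_R\dd t$. This completes the term of order zero in the
expansion. The other terms change by $o(\N+\V)$ when their range in $t$ is
completed.

\section{Model operators}\label{app:model}

\subsection{The de Gennes model}

The constant $\Theta_0$ is the minimum over $\xi'$ of the lowest Neumann eigenvalue
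of $-\partial_t^2+(t-\xi')^2$ on $\R_+$. It is attained at
$\xi_0=\sqrt{\Theta_0}$, with normalized ground state $\varphi_0$, and
$C_1=\varphi_0(0)^2/3$. In our units $u_0(r)=2^{1/4}\varphi_0(-\sqrt2\,r)$, so that
$\Cs=u_0(0)^2/3$. The moment formulas of~\cite[Section~3.2]{FH-b} become
\[
 \int_{-\infty}^0ku_0^2=0,\qquad
 \int_{-\infty}^0k^2u_0^2=\int_{-\infty}^0u_0'^2,\qquad
 \int_{-\infty}^0k^3u_0^2=\Cs .
\]
Multiplying the equation by $ku_0$ gives $\int k(u_0'^2+k^2u_0^2)=3\Cs$. Since
$r=-(k+\xi)/2$, we obtain
\begin{equation}\label{eq:moment}
 \int_{-\infty}^0r\bigl(u_0'^2-k^2u_0^2\bigr)\dd r=-\frac\Cs2 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:profiles}}\label{app:profiles}

For $r\in\R$ put
\[
 I_j(r)=c_*\ee^{-k^2/4}\int_0^\infty t^{a-1+j}\ee^{-kt-t^2/2}\dd t .
\]
Then $I_j'=kI_j+2I_{j+1}$ and $I_{j+2}+kI_{j+1}=(a+j)I_j$. For a suitable $c_*>0$
we have $u_0=I_0$. Define
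\[
 w_0=I_1,\qquad p=aI_0/I_1,\qquad q=I_2/I_1=p-k,\qquad
 \alpha=pq-a,\qquad\beta=1-\alpha .
\]
The recurrences give $w_0'=(p+q)w_0$, $p'=-2\alpha$ and $q'=2\beta$. Consequently
$\beta'=2(\alpha q-\beta p)$, $\mu'=\beta'(p-q)$, and
\[
 (\alpha w_0^2)'=2pw_0^2,\qquad(\beta w_0^2)'=2qw_0^2,\qquad
 (\beta'w_0^2)'=8\alpha\beta w_0^2 .
\]
Integration from $-\infty$ shows that $\alpha$, $\beta$ and $\beta'$ are positive
on $\R$. From $u_0'(0)=0$ we get $p(0)=2a/\xi$, then $\alpha(0)=2a/\xi^2$ and
$\mu(0)=4a/\xi$.

Let $E=(p+k\alpha)w_0^2=(2p-\mu)w_0^2$. It vanishes at $0$ and at $-\infty$, and
\[
 E'=4a(ku_0+w_0)w_0=a(u_0'^2-k^2u_0^2).
\]
The function $\ee^{k^2/4}(ku_0+w_0)$ has derivative $-2(1-a)\ee^{k^2/4}u_0<0$. So
$E'$ changes sign once, from positive to negative, and $E>0$ on $(-\infty,0)$. Put
\[
 \gamma(r)=1+\frac1{\alpha w_0^2}\int_r^0E .
\]
Then $\gamma(0)=1$, $\gamma'<0$ for $r<0$, and $(\alpha\gamma w_0^2)'=\mu w_0^2$.
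By~\eqref{eq:moment},
\[
 \alpha(0)w_0(0)^2-\int_{-\infty}^0\mu w_0^2=\int_{-\infty}^0E
 =-\int_{-\infty}^0rE'=\frac{a\Cs}2 .
\]

As $r\to-\infty$, Watson's lemma gives $q\sim(a+1)/k$, $\beta\sim(a+1)/k^2$ and
$\beta'\sim4(a+1)/k^3$. So $\mu$ is bounded. Also, $V'$ is asymptotic to a constant
multiple of $\beta'w_0^2$, and
\[
 f'(V)=(\log V')'=\frac{8\alpha\beta}{\beta'}-\frac\mu{\alpha\gamma}\sim2k,
 \qquad\log V\sim-\frac{k^2}2 .
\]
Thus $f'(v)\sim\sqrt{8\log(1/v)}$ as $v\to0^+$, which gives the stated properties
of $f$.\qed

\subsection{The second variation of the half-plane}

\begin{lemma}\label{lem:second}
For $\tau>0$, the numbers $\Lambda_\pm=(u_0'/u_0)(\pm\tau/2)$ are positive, and
\[
 \tau^2\Bigl(\frac1{\Lambda_+}+\frac1{\Lambda_-}\Bigr)>\max\Bigl\{\frac4\xi,\,2\tau\Bigr\}.
\]
\end{lemma}

\begin{proof}
The function $u_0''$ is negative on $(-\xi,0)$ and positive outside $[-\xi,0]$.
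Since $u_0'(-\infty)=u_0'(0)=0$, we have $u_0'>0$ away from zero. The Riccati
equation reads
\[
 2\Lambda_\pm'=2\xi\tau\pm(\tau^2-\Lambda_\pm^2),\qquad\Lambda_\pm(0)=0 .
\]
It gives $\Lambda_+\le\tau+\xi$. Next, $p''=2\beta'>0$, so
$p(-\tau/2)\ge\alpha(0)(\xi+\tau)$. Since $u_0'/u_0=k+2a/p$, we get
$\Lambda_-\le\tau^2/(\tau+\xi)$. The left-hand side of the claim is therefore at
least $\tau+\xi+\tau^2/(\tau+\xi)>2\tau$.

It remains to treat $\tau\le2/\xi$. The sum $\Sigma=\Lambda_++\Lambda_-$ and the
difference $\Delta=\Lambda_+-\Lambda_-$ satisfy
\[
 \Sigma'=2\xi\tau-\tfrac12\Sigma\Delta,\qquad
 \Delta'=\tau^2-\tfrac14(\Sigma^2+\Delta^2).
\]
Initially $\Delta\sim\tau^3/3>0$, and $\Sigma<\xi\tau^2$ up to and including the
first zero of $\Delta$. At such a zero $\Sigma\ge2\tau$, which forces $\tau>2/\xi$.
So, for $\tau\le2/\xi$, the left-hand side is at least $4\tau^2/\Sigma>4/\xi$.
\end{proof}

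\end{document}
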